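\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calg}{\mathcal{G}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\bd}[1]{(#1)^{\circ}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\match}{Match}

\begin{document}
\title[Snake graph calculus from two matrix identities]{Snake graph calculus from two identities for $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}anak\c{c}{\i} and Schiffler attach a resolution to every crossing of snake graphs or band graphs, and prove that the perfect matchings of the crossing graphs correspond bijectively to those of the resolution. We give a short proof which treats pairs of graphs and self-crossings together and assumes no earlier case of the theorem. Once the graphs are written as words in two matrices of $\mathrm{SL}_2(\mathbb Z)$, every case follows from the multiplicativity of the determinant or from the Cayley--Hamilton identity. We also describe the bijections explicitly.
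\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the theorem on which the snake graph calculus of \c{C}anak\c{c}{\i} and Schiffler \cite{CS,CS2,CS3} rests. The theorem, \cite[Theorem 4.8]{CS3}, concerns two snake or band graphs that cross, or one that crosses itself. It asserts a bijection between their perfect matchings and the perfect matchings of the resolution of the crossing. We restate it as Theorem~\ref{main}.

The interest of the result comes from cluster algebras of surface type. Perfect matchings of snake graphs give the Laurent expansions of the cluster variables \cite{MSW}, and band graphs supply the other elements needed for the bases of \cite{MSW2}. Resolutions are the combinatorial form of the skein relations, and they generate relations in the snake rings of \cite{CS3}.

The original proof extends over three articles. It constructs a switching operation from lists of local configurations of matchings, and it needs further arguments when the two copies of the overlap meet. When they share just an edge, \cite{CS3} derives the result from a chain of other resolution and grafting identities.

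We write each graph as a word in
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
and make three observations. First, the end of a snake graph behaves like an extra tile with a prescribed value, so crossings at the ends need no separate treatment. Second, when the two copies of the overlap are apart, the theorem is the evaluation of one $2\times2$ determinant. This computation is local, and it does not see whether the graphs are snakes or bands, nor whether there are one or two of them. Third, the remaining cases are the Cayley--Hamilton identity. If the copies share just an edge, the correction term is the matrix $B-A$, and the signs and subcases of the resolution come from multiplying it by the neighbouring letters.

The tools are not new. The closest earlier work is that of Musiker and Williams \cite{MW}, who count matchings of snake and band graphs by products of $2\times 2$ matrices and deduce the skein relations for curves from trace identities. To pass from there to the present theorem, one must still realise the graphs by curves and identify the smoothed curves, after isotopy, with the resolution. We use no surface. The description of matchings by order ideals is in \cite{MSW2}, and matrices for the corresponding posets are in \cite{KO}. Assigning signs to the two ends of a snake graph goes back to the continued fraction model of \cite{CS4}. Resolutions have been translated into strings by \c{C}anak\c{c}{\i} and Schroll \cite{CaSc}. Banaian, Kang and Kelley \cite{BKK} prove skein relations, also for punctured surfaces, by switching order ideals case by case. Our contribution is the reduction of the whole list of resolutions to Lemma~\ref{identities}. Like the theorem itself, this article is about unlabeled graphs that cross in an overlap; weights and graftings are not discussed.

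Section~\ref{sect words} encodes graphs and crossings by words, and section~\ref{sect res} rewrites the definition of the resolution in this notation. The proof is in sections~\ref{sect lemmas} and~\ref{sect bij}. Section~\ref{sect switch}, which the proof does not need, makes the bijections explicit.

\section{Snake graphs, band graphs and their words}\label{sect words}

\subsection{Snake graphs and band graphs}
A \emph{snake graph} $\calg=(G_1,\dots,G_d)$ is a sequence of unit squares, the \emph{tiles}, each directly north or east of the previous one. The tiles $G_i$ and $G_{i+1}$ share the \emph{interior edge} $e_i$, and $\calg[i,j]$ is the subgraph $(G_i,\dots,G_j)$. A single edge also counts as a snake graph. A \emph{sign function} $f$ gives one sign to the north and west edges of each tile and the other sign to its south and east edges.

A \emph{band graph} is obtained by identifying the south or west edge of $G_1$ with the north or east edge of $G_d$ of the same sign. The southwest vertex of $G_1$ goes to the endpoint that is not the northeast vertex of $G_d$. The new interior edge is $e_0=e_d$.

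\subsection{Words and states}
We write $A$ for the sign $+$ and $B$ for the sign $-$. A snake graph is determined by the word $w=f(e_1)\cdots f(e_{d-1})$ and is denoted by $\sn w$. A band graph is determined by the cyclic word $w=f(e_1)\cdots f(e_d)$ and is denoted by $\bd w$. Thus the letters of a word stand between its tiles, and the snake graph of the empty word is one tile. Let $w^*$ be $w$ written backwards with $A$ and $B$ interchanged. It describes the same graph traversed in the opposite direction.

\begin{defn}
A \emph{state} of a word or cyclic word assigns a value $x_i\in\{0,1\}$ to each tile $G_i$, such that $x_i\le x_{i+1}$ across each letter $A$ and $x_i\ge x_{i+1}$ across each letter $B$.
\end{defn}

Reading backwards identifies the states of $w$ with those of $w^*$.

\subsection{Pinned tiles}\label{sect pins}
An end tile of a word may be \emph{pinned} to a value, which all states must then take on it. We indicate this by writing $\zero$ or $\one$ at that end. In $\zero w$ the pin forces the values of the tiles before the first $A$, and in $\one w$ of those before the first $B$. In $w\zero$ it forces the values after the last $B$, and in $w\one$ those after the last $A$. It puts no condition on the other tiles.

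The snake graph of a pinned word is obtained by deleting the forced tiles. If no tile is left, it is a single edge if the word has a state, and it is $0$ otherwise. These deletions are the operations $\calg\setminus\mathrm{pred}(e)$ and $\calg\setminus\mathrm{succ}(e)$ of \cite{CS2,CS3}. In particular
\[
\sn w=\sn{\zero Aw}=\sn{\one Bw}=\sn{wA\one}=\sn{wB\zero}.
\]
So we may \emph{pad} an end of a snake graph with a letter of our choice, without changing the graph or its states.

\subsection{Crossing overlaps}
We recall the definitions of \cite[Section 2]{CS2} and \cite[Section 2]{CS3}. Let $\calg_1,\calg_2$ have $d$ and $d'$ tiles. An \emph{overlap} consists of two copies $\calg_1[s,t]$ and $\calg_2[s',t']$ of one snake graph. We choose the sign functions so that both copies have the same word $m$. For a \emph{self-overlap} we have $\calg_1=\calg_2$ and $s<s'$, and the second copy reads $m$ (\emph{same direction}) or $m^*$ (\emph{opposite direction}). In the opposite direction a tile is required between the copies; see Remark~\ref{rem opposite}. A band graph is cut where its first copy begins.

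Overlaps are maximal. This means that if both copies, read as $m$, are preceded by a letter, then these letters differ, and likewise for the letters that follow them.

Two graphs \emph{cross} in the overlap if one copy is preceded and followed by different letters. They also cross if one copy is followed by the letter that precedes the other, and the other two letters are missing. A self-overlap \emph{crosses} if $f(e_t)=f(e_{s'-1})$ and this sign differs from those of $e_{s-1}$ and $e_{t'}$, where these edges exist. In each case, after padding and possibly changing the sign function, maximality shows that the two copies lie in factors
\begin{equation}\label{cross}
AmB\qquad\text{and}\qquad BmA.
\end{equation}
An overlap that is a whole band graph has its own crossing condition, which is treated in section~\ref{sect periodic}.

\section{Resolutions}\label{sect res}

Let $\calg_{12}$ be a crossing pair or a self-crossing graph. Its resolution is a formal sum $\calg_{34}+\calg_{56}$, where $\calg_{56}$ may be negative or zero. In this section, we translate the definitions of \cite[Section 3]{CS2} and \cite[Section 3]{CS3}, using three rules. A piece traversed backwards contributes its starred word. A glueing edge contributes its sign. The boundary edge that replaces an interior edge on the same side of a tile has the opposite sign. Juxtaposition of graphs denotes disjoint union.

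For a self-crossing band graph in the same direction, we have $s=1$, and we may number the copies so that $2(s'-1)\le d$. If then $s'>t$, we get $t'=t+s'-1\le d$, and equality forces $s'=t+1$. Hence the following three subsections cover all crossings.

\subsection{Separated crossings}\label{sect separated}
Suppose that two graphs cross in an overlap that is not a whole band graph, or that one graph crosses itself with $s'>t+1$. The factors \eqref{cross} then run from a tile $U$ to a tile $V$ and from a tile $U'$ to a tile $V'$. These four tiles lie outside both copies; they may be pinned and need not be distinct. The resolution changes only the connections between them:
\begin{equation}\label{local}
\begin{array}{lll}
\calg_{12}:& U\,(AmB)\,V, & U'\,(BmA)\,V';\\
\calg_{34}:& U\,(AmA)\,V', & U'\,(BmB)\,V;\\
\calg_{56}:& U\,(B)\,U', & V\,(B)\,V'.
\end{array}
\end{equation}
Written out, this gives the following list. Rows 1, 4 and 6 are the resolutions of snake graphs. Rows 2 and 3 are those of \cite[Sections 3.1, 3.2]{CS3}, and rows 5 and 7 are in \cite[Section 3.4]{CS3}.
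{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&\calg_{12}&\calg_{34}&\calg_{56}\\ \hline
1&\sn{aAmBb}\sn{a'BmAb'}&\sn{aAmAb'}\sn{a'BmBb}&\sn{aBa'^*}\sn{b^*Bb'}\\
2&\sn{aAmBb}\bd{mAcB}&\sn{aAmAcBmBb}&\sn{aBc^*Ab}\\
3&\bd{mBcA}\bd{mAc'B}&\bd{mBcAmAc'B}&\bd{cBc'^*A}\\
4&\sn{aAmBcBmAb}&\sn{aAmAb}\bd{mBcB}&\sn{aBc^*Bb}\\
5&\bd{mBcBmAbA}&\bd{mAbA}\bd{mBcB}&\bd{c^*BbB}\\
6&\sn{aAmBcBm^*Ab}&\sn{aAmAc^*Am^*Ab}&\sn{aBb}\bd{cA}\\
7&\bd{mBcBm^*AbA}&\bd{mAc^*Am^*AbA}&\bd{bB}\bd{cA}
\end{array}
\]}%
Where an end has been padded, the outer word $a,a',b$ or $b'$ is just a pinned tile. For example, in row 2 we have $a=\zero$ if $s=1$ and $b=\zero$ if $t=d$. The graphs $\sn{aBc^*Ab}$, $\sn{\zero Bc^*Ab}$, $\sn{aBc^*A\zero}$ and $\sn{\zero Bc^*A\zero}$ are the cases (1)--(4) of \cite[Section 3.1]{CS3}.

\subsection{Periodic crossings}\label{sect periodic}
Suppose first that a graph crosses itself with $s'\le t$, including the case where the overlap is a whole band graph. Let $p=f(e_s)\cdots f(e_{s'-1})$. Then $m$ begins with $p$, so the word of the graph contains $pp$. For a band graph this uses $2(s'-1)\le d$. The resolution is given in rows 8 and 9 below. If $b$ is empty in row 9, then $\bd b$ stands for $2$.

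Suppose next that two graphs cross and the overlap is the whole band graph $\calg_2=\bd p$. Then $p=mX$ for a letter $X$. In \cite[Section 2.6]{CS3} the overlap is prolonged as far as $\calg_1$ follows the word $\cdots ppp\cdots$, and we cut $\calg_2$ where this prolongation begins. The crossing condition requires that the prolongation be preceded and followed by different letters, or be followed by $X$. If it were only $m$, every letter adjacent to it would differ from $X$, and the condition would fail. Thus the word of $\calg_1$ contains $p$. The resolution inserts and deletes one period \cite[Proposition 3.3, Section 3.2]{CS3}, as in rows 10 and 11. After the deletion, the graph is rejoined with the sign that preceded the overlap.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&\calg_{12}&\calg_{34}&\calg_{56}\\ \hline
8&\sn{appb}&\sn{apb}\bd p&-\sn{ab}\\
9&\bd{ppb}&\bd{pb}\bd p&-\bd b\\
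10&\sn{apb}\bd p&\sn{appb}&\sn{ab}\\
11&\bd{pb}\bd p&\bd{ppb}&\bd b
\end{array}
\]

\subsection{Adjacent crossings}\label{sect adjacent}
There remain the self-crossings with $s'=t+1$, where the factors \eqref{cross} share their letter $B$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&\calg_{12}&\calg_{34}&\calg_{56}\\ \hline
12&\sn{aAmBmAb}&\sn{aAmAb}\bd{mB}&\sn{aKb}\\
13&\bd{mBmAbA}&\bd{mAbA}\bd{mB}&\bd{Kb}\\
14&\bd{mBmA}&\bd{mA}\bd{mB}&-\emptyset
\end{array}
\]
Here $K$ is an auxiliary letter, which is eliminated by the rules
\begin{equation}\label{rules}
AKB=BKA=K,\qquad AKA=B,\qquad BKB=-A.
\end{equation}
Thus we cancel unequal letters on the two sides of $K$ until we meet equal ones, and these decide the sign of $\calg_{56}$.

In row 13, the word $b$ may run out first, and we put
\begin{equation}\label{bandend}
\bd{KA}=\emptyset,\qquad \bd{KB}=-\emptyset,\qquad \bd K=0.
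\end{equation}
This is case (3)(b) of \cite[Section 3.4]{CS3}. The integer $\ell$ used there marks the first pair of equal letters, and \eqref{bandend} gives the cases $d=t'+2\ell$ and $d<t'+2\ell$. Row 14 is case (3)(a).

In row 12, the cancelled letters are those of the secondary overlap of \cite[Section 4.4.1]{CS3}. If $K$ reaches an unpinned end, we pad so that it stands between equal letters. If $s=1$ or $t'=d$, then $a=\zero$ or $b=\one$ from the start, and we use
\begin{equation}\label{snakeend}
\zero K=-\one,\qquad K\one=-\zero.
\end{equation}

\begin{remark}
For rows 6 and 12 we have followed the descriptions in \cite[Sections 3.4, 4.4.1]{CS3}. The subcases in which the resolution of a self-crossing snake graph reaches an end of the graph are all defined here by the pinning rule, and the proof covers all of them. We have not compared each of these subcases with its wording in \cite{CS2}.
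\end{remark}

\section{Perfect matchings}

For a snake graph, $\match\calg$ is the set of perfect matchings. For a band graph it is the set of \emph{good} perfect matchings. These arise by cutting along an interior edge $e$, taking a perfect matching of the resulting snake graph that contains a copy of $e$, deleting that copy, and glueing back. The set $\match$ of a disjoint union is the product of the sets of its components. The empty graph $\emptyset$ has one matching, and the symbols $0$ and $2$ have none and two. We put $|\calg|=\#\match\calg$ and $|{-\calg}|=-|\calg|$.

\subsection{Two lemmas}\label{sect lemmas}
From now on, a word also denotes the product of the matrices $A$ and $B$, with rows and columns indexed by $0,1$. It has determinant $1$. We put $K=B-A$, so that $K_{ij}=i-j$. The symbols $\zero$ and $\one$ denote the two unit vectors.

The first lemma is well known, see \cite[Section 5]{MSW2} and \cite[Section 5]{MW}. We include a direct proof.

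\begin{lem}\label{states}
The matchings of $\sn w$ and of $\bd w$ are in bijection with the states of the word and of the cyclic word $w$, respectively. Hence
\[
|\sn w|=(1,1)\,w\,(1,1)^T,\qquad |\bd w|=\tr w,
\]
where at a pinned end the vector $(1,1)$ is replaced by $\zero$ or $\one$.
\end{lem}

\begin{proof}
By section~\ref{sect pins}, we may assume that there are no pins. Call the northwest and southeast vertices of a tile its \emph{corners}. Give each corner the sign of the two edges of the tile that meet there. Every vertex is a corner of exactly one tile, except for the two extreme vertices of a snake graph.

The edges fall into \emph{layers}. Layer $i$ consists of the north and east edges of $G_i$ and the south and west edges of $G_{i+1}$. Its three edges join corners of $G_i$ to corners of $G_{i+1}$, and the only pair not joined is that of the two corners of sign $-f(e_i)$. A snake graph also has layers $0$ and $d$, each joining an extreme vertex to both corners of its tile.

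A perfect matching of a snake graph has exactly one edge in layer $0$, and so, by induction, in every layer. A good matching therefore has one edge in each layer as well. Conversely, let $P$ be a perfect matching of a band graph with one edge in each layer, and cut along any $e_i$. Layer $i$ splits into the first and the last layer of the snake graph. The edge of $P$ lies in one of them, and adding the copy of $e_i$ in the other gives a perfect matching. So $P$ is good.

Thus a matching is a choice of one edge in each layer, such that the edges in layers $i-1$ and $i$ use different corners of $G_i$. Put $x_i=0$ if the edge in layer $i$ uses the positive corner of $G_i$, and $x_i=1$ otherwise. These values determine the matching, and they can be chosen freely as long as no missing edge is called for. This excludes $(x_i,x_{i+1})=(1,0)$ if $f(e_i)=+$, and $(0,1)$ if $f(e_i)=-$. So we obtain exactly the states.

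Finally, $A_{ij}$ and $B_{ij}$ are the indicator functions of $i\le j$ and $i\ge j$. Hence $w_{ij}$ counts the states of $w$ with first value $i$ and last value $j$.
\end{proof}

\begin{lem}\label{identities}
Let $m,p$ be words and $i,j,k,l\in\{0,1\}$. Then
\begin{itemize}
\item[(a)] $(AmB)_{ij}\,(BmA)_{kl}=(AmA)_{il}\,(BmB)_{kj}+B_{ik}B_{jl}$,
\item[(b)] $pp+I=\tr(p)\,p$,
\item[(c)] $AmBmA=\tr(mB)\,AmA+K$ \ and \ $\tr(mBmA)=\tr(mB)\tr(mA)-1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Q_{ik}$ be the matrix formed by row $i$ of $A$ and row $k$ of $B$. Its determinant is $A_{i0}B_{k1}-1$, which is $0$ for $(i,k)=(0,1)$ and $-1$ otherwise. That is, $\det Q_{ik}=-B_{ik}$. Since $A^T=B$, we have
\[
Q_{ik}\;m\;Q_{jl}^{\,T}=
\begin{pmatrix}(AmB)_{ij}&(AmA)_{il}\\ (BmB)_{kj}&(BmA)_{kl}\end{pmatrix}.
\]
Now take determinants.

(b) This is the Cayley--Hamilton identity.

(c) Take $p=mB$ in (b) and multiply by $B^{-1}$ on the right. This gives $mBm=\tr(mB)\,m-B^{-1}$. It remains to note that $AB^{-1}A=-K$ and $\tr(B^{-1}A)=1$.
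\end{proof}

\subsection{Bijection}\label{sect bij}
We can now prove the theorem of \c{C}anak\c{c}{\i} and Schiffler.

\begin{thm}\label{main}
Let $\calg_{12}$ be a crossing pair of snake or band graphs, or a self-crossing snake or band graph, and let $\calg_{34}+\calg_{56}$ be the resolution of the crossing. Then
\[
|\calg_{12}|=|\calg_{34}|+|\calg_{56}|.
\]
That is, there is a bijection
\[
\begin{array}{ll}
\match\calg_{12}\longrightarrow\match\calg_{34}\sqcup\match\calg_{56}&\text{if $\calg_{56}$ is positive or zero,}\\[2pt]
\match\calg_{12}\sqcup\match(-\calg_{56})\longrightarrow\match\calg_{34}&\text{if $\calg_{56}$ is negative.}
\end{array}
\]
\end{thm}

\begin{proof}
By Lemma~\ref{states}, we may count states.

\emph{Separated crossings.} Fix a state on the tiles outside the two copies of the overlap, and let $i,j,k,l$ be its values on $U,V,U',V'$. By \eqref{local}, the numbers of its extensions to $\calg_{12}$, $\calg_{34}$ and $\calg_{56}$ are the three terms of Lemma~\ref{identities}(a). Sum over the fixed states.

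\emph{Periodic crossings.} For rows 8 and 10, multiply Lemma~\ref{identities}(b) by $a$ on the left and $b$ on the right, and sum the entries. For rows 9 and 11, multiply it by $b$ and take the trace. If $b$ is empty, then $\tr b=2$, as required.

\emph{Adjacent crossings.} Row 14 is the second identity of Lemma~\ref{identities}(c). In the same way as above, the first identity shows that $|\calg_{12}|-|\calg_{34}|$ is the value of $aKb$ between its end vectors in row 12, and is $\tr(Kb)$ in row 13. The rules \eqref{rules} and \eqref{snakeend} hold for the matrix $K=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and \eqref{bandend} agrees with $\tr(KA)=1$, $\tr(KB)=-1$, $\tr K=0$. So the elimination of $K$ does not change this value, which is therefore $|\calg_{56}|$.
\end{proof}

\begin{remark}\label{rem opposite}
Nothing is lost by requiring a tile between the copies of an overlap in the opposite direction. If they shared a tile, then $e_{s'-1}$ and $e_t$ would be corresponding interior edges of $m$ and $m^*$. They would have different signs, so there would be no crossing. If they share just an edge, then $B=A+K$ and \eqref{rules} give $AmBm^*A=AmAm^*A+B$. This is the identity of row 6, with $\emptyset$ in place of the band graph $\bd{cA}$.
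\end{remark}

\subsection{Switching operation}\label{sect switch}
We finish by giving explicit bijections for rows 1--14. We use the switching operation of \cite{CS}, in the form given to it in \cite[Lemma 3]{BKK}.

Call a pair of states of the same word \emph{agreeing} if they have the same value on some tile. To \emph{switch} such a pair, exchange the two states after the first such tile. This is an involution on agreeing pairs which keeps the first values and exchanges the last values. If a pair is not agreeing, its states are $x$ and $1-x$. Both satisfy the same inequalities, so both are constant. In that case we write $v$ for the value of the first state.

\subsubsection{Separated crossings}
By \eqref{local}, switching matches the states of $\calg_{12}$ and $\calg_{34}$ that agree on the two copies of $m$. For the other states, fix the values outside the copies. Let $\alpha$ be the condition $(i,k)=(0,1)$ and $\beta$ the condition $(j,l)=(0,1)$.

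In $\calg_{12}$, the value $v=1$ is always allowed, and $v=0$ is allowed exactly when both conditions hold. In $\calg_{34}$, the value $v=0$ is allowed exactly when $\alpha$ holds, and $v=1$ exactly when $\beta$ holds. The fixed values form a state of $\calg_{56}$ exactly when neither holds. So we keep $v$ if $\beta$ holds, change it from $1$ to $0$ if only $\alpha$ holds, and delete both copies if neither holds.

\subsubsection{Periodic crossings}
A state of $pp$ is a pair of states of $p$ in which the first ends with the value that begins the second. Such a pair is agreeing. Switching turns it into a state of $p$ with the same end values as the state of $pp$, together with a state of $\bd p$. Every agreeing pair of this kind arises exactly once. The two remaining pairs are constant, and we match each with the state $v$ of the empty word. This realises Lemma~\ref{identities}(b) by a bijection that preserves end values.

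\subsubsection{Adjacent crossings}
Switching again matches the agreeing states. In row 14, the remaining states are $v=1$ in $\calg_{12}$ and $v=0,1$ in $\calg_{34}$. We keep $v=1$ and match $v=0$ with $\emptyset$.

In rows 12 and 13, let $i$ and $l$ be the values at the two ends of the factor $AmBmA$. In $\calg_{12}$ only $v=1$ is allowed. In $\calg_{34}$, the value $v=0$ is allowed when $i=0$, and $v=1$ when $l=1$. Match $v=1$ with the smallest value allowed in $\calg_{34}$, if there is one. Let $S^+$ and $S^-$ be the sets of states of the tiles outside the copies with $(i,l)=(1,0)$ and $(0,1)$, respectively. They index the states left over in $\calg_{12}$ and in $\calg_{34}$. We obtain a bijection
\[
\varphi\colon\match\calg_{12}\sqcup S^-\longrightarrow\match\calg_{34}\sqcup S^+.
\]

The elements of $S^+$ and $S^-$ are the positive and negative terms in the expansion of $\sn{aKb}$ or $\bd{Kb}$. For letters $X,Y$ we have $(XKY)_{jk}=X_{j1}Y_{0k}-X_{j0}Y_{1k}$. So in each application of \eqref{rules}, either two terms cancel, or at most one is present and it gives the right hand side. In \eqref{bandend} and \eqref{snakeend} at most one term is present. Pairing off the cancelling terms at each step leaves exactly the states of $\pm\calg_{56}$.

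If $\calg_{56}$ is positive or zero, this pairing is an injection $\iota\colon S^-\to S^+$ whose image has complement $\match\calg_{56}$. Apply $\varphi$ to a matching of $\calg_{12}$, and then apply $\varphi\iota^{-1}$ as long as the result lies in $\iota(S^-)$. The process stops, because the maps are injective and the sets are finite, and running it backwards gives the inverse map. This last step is the involution principle of Garsia and Milne \cite{GM}. If $\calg_{56}$ is negative, exchange the roles of $\calg_{12}$ and $\calg_{34}$, and of $S^+$ and $S^-$.

\end{document}
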